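\documentclass[final, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Failure of Null Controllability for the Landau Equation]{Failure of Small-Time Null Controllability for the Linearized Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the linearized Landau equation, for hard potentials and for Maxwellian molecules, is not null controllable in small time from any spatial region that is not dense.

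The equation is
\[
f_t+v\cdot\nabla_xf+Lf=\one_\omega(x)u\ \text{ on }(0,T)\times\T^3\times\R^3,
\]
where $L$ is the collision operator linearized at a Maxwellian and the control acts at all velocities. For hard potentials, we also exclude small-time local controllability of the nonlinear equation with H\"older bounds of exponent greater than $1/2$. Finally, on $\T\times\R$ with $L=-\partial_v\sigma(v)\partial_v$, null controllability holds in every time if and only if $\sigma$ is constant, and it holds in no time unless $\sigma$ is analytic near $v=0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement and Main Results}
Let $\T=\R/2\pi\Z$ and let $\omega\subset\T^3$ be a nonempty open set. The Landau equation with a source in $\omega$ is
\begin{equation}\label{landau}
\begin{gathered}
F_t+v\cdot\nabla_xF=Q(F,F)+\one_\omega(x)\sqrt\mu\,u\ \text{ on }(0,T)\times\T^3\times\R^3,\\
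Q(G,F)=\nabla_v\cdot\int_{\R^3}a(v-v_*)\big(G_*\nabla F-F(\nabla G)_*\big)\,dv_*.
\end{gathered}
\end{equation}
Here $a(z)=|z|^\gamma(|z|^2I-z\otimes z)$, a star denotes evaluation at $v_*$, and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We assume that $0<\gamma\le1$ (hard potentials) or $\gamma=0$ (Maxwellian molecules).

The Maxwellian $\mu$ is a stationary solution. For $F=\mu+\sqrt\mu f$ the equation becomes
\begin{equation}\label{nonlin}
f_t+v\cdot\nabla_xf+Lf=\Gamma(f)+\one_\omega u,\qquad f(0)=f_0,
\end{equation}
where
\[
Lf=-\mu^{-1/2}\big(Q(\mu,\sqrt\mu f)+Q(\sqrt\mu f,\mu)\big),\qquad \Gamma(f)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu f).
\]
Its linearization is
\begin{equation}\label{lin}
f_t+v\cdot\nabla_xf+Lf=\one_\omega u,\qquad f(0)=f_0.
\end{equation}
We call (\ref{lin}) null controllable in time $T$ if for each $f_0\in L^2_{x,v}$ some $u\in L^2_{t,x,v}$ gives $f(T)=0$.

The only assumption on the control region is that it is not dense. After a translation this means that, for some $d\in(0,\pi]$,
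\begin{equation}\label{hole}
\omega\cap(-d,d)^n=\emptyset,
\end{equation}
where $n$ is the dimension of the torus.

\begin{theorem}\label{main}
Let $0\le\gamma\le1$ and assume (\ref{hole}). The linearized Landau equation (\ref{lin}) is not null controllable in any time $T<T_0$, where
\[
T_0=c\,d\ \text{ if }\gamma>0,\qquad T_0=c\,d^2\ \text{ if }\gamma=0,
\]
and $c>0$ depends only on $\gamma$.
\end{theorem}

The obstruction persists for the nonlinear equation. Put $\sigma=a*\mu$, $\la v\ra=(1+|v|^2)^{1/2}$, and let $H_\sigma$ be the space with norm
\[
\|f\|_\sigma^2=\int_{\R^3}\sigma\nabla f\cdot\nabla\bar f+\la v\ra^{\gamma+2}|f|^2\,dv.
\]
A solution of (\ref{nonlin}) will mean a function $f\in C([0,T];L^2_{x,v})\cap L^2_{t,x}H_\sigma$ that satisfies the equation weakly against all trigonometric polynomials in $x$ with coefficients in $C^1([0,T];H_\sigma)$.

\begin{theorem}\label{main2}
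Let $0<\gamma\le1$, assume (\ref{hole}), and let $\frac12<\theta\le1$ and $T<(2\theta-1)T_0$. There is a sequence of real functions $f_0^N\in C_c^\infty(\T^3\times\R^3)$, with mean zero in $x$ and $\mu+\sqrt\mu f_0^N>0$, such that the following holds for all $m\ge0$ and $C>0$. The norm $\|\la v\ra^mf_0^N\|_{H^m}$ tends to zero, and for large $N$ equation (\ref{nonlin}) has no solution with $f(0)=f_0^N$, $f(T)=0$, and
\begin{equation}\label{holder}
\|u\|_{L^2}+\|f\|_{L^2_{t,x}H_\sigma}\le C\|\la v\ra^mf_0^N\|_{H^m}^\theta.
\end{equation}
\end{theorem}

What prevents controllability is the dependence of the diffusion on the velocity. In one dimension this can be made into a characterization.

\begin{theorem}\label{main3}
Let $\sigma:\R\to(0,\infty)$ be Lipschitz, with $\sigma$ and $1/\sigma$ bounded. Let $\omega\subset\T$ be a nonempty open set satisfying (\ref{hole}), and consider
\begin{equation}\label{kol}
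f_t+vf_x-(\sigma(v)f_v)_v=\one_\omega(x)u\ \text{ on }(0,T)\times\T\times\R.
\end{equation}
\begin{enumerate}
\item If (\ref{kol}) is null controllable in time $T$, then $\sigma^{-1/2}$ extends holomorphically from $(-cd/T,cd/T)$ to the disc $|v|<cd/T$, where $c>0$ is an absolute constant.
\item Equation (\ref{kol}) is null controllable in every time $T>0$ if and only if $\sigma$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\sigma=1+\epsilon e^{-1/v^2}$, equation (\ref{kol}) is null controllable in every time when $\epsilon=0$ and in no time when $\epsilon>0$.
\end{remark}

\begin{remark}
We do not decide whether the linearized Landau equation is null controllable in large time, and soft potentials, including the Coulomb case, are not covered. Theorem \ref{main2} excludes the bound $\theta=1$ that a perturbation argument around $\mu$ would give. It says nothing about controls that violate (\ref{holder}).
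\end{remark}

\subsection{History of the Problem}
The heat equation on a bounded smooth domain is null controllable in any time from any open set, by the theorems of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov \cite{FI}. This property is robust: it allows variable coefficients and leads to local results for quasilinear equations, as in Liu and Zhang \cite{LZ}. How much of this theory survives for hypoelliptic equations is singled out as an open problem in the introduction of \cite{BPS}.

The basic kinetic example is the Kolmogorov equation, where $L=-\Delta_v$. Beauchard and Zuazua \cite{BZ} proved its null controllability with controls localized in velocity. Le Rousseau and Moyano \cite{LM} and Zhang \cite{Z} obtained null controllability in every time on the whole phase space, with controls localized in position as well. Beauchard and Pravda-Starov \cite{BPS} extended this to all hypoelliptic Ornstein--Uhlenbeck equations and to a class of quadratic operators. For the Kolmogorov equation, the reason is that the spatial frequency $k$ is damped like $e^{-|k|^2t^3/12}$, while observing it costs only $e^{C|k|}$.

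Negative results are known for other degenerate equations. The closest to ours are due to Koenig. He proved that the half-heat equation on the circle, and the Grushin equation controlled outside a horizontal strip, are not null controllable \cite{K1}. He also proved that $\partial_t+v^2\partial_x-\partial_v^2$ is not null controllable from a vertical strip \cite{K2}. There the transport speed has a critical point, which creates eigenvalues of size $|k|^{1/2}$.

The Kolmogorov equation is the usual model for the Landau equation, whose theory near $\mu$ on the torus goes back to Guo \cite{G}. Analytic smoothing was proved by Morimoto and Xu \cite{MX} for Maxwellian molecules and by Cao, Li, and Xu \cite{CLX} for hard potentials. Analyticity is exactly the borderline case for the Lebeau--Robbiano method. We know of no earlier result, positive or negative, on the null controllability of the Landau equation from a spatial subdomain, or on (\ref{kol}) with nonconstant $\sigma$. The theorems above show that the Kolmogorov model gives the wrong prediction in both cases.

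As in \cite{K1,K2}, we disprove observability by means of wave packets and holomorphy in the frequency. Those papers follow a holomorphic branch of eigenfunctions. Our construction needs only one eigenfunction at one frequency, which we obtain from a trace formula. Proving that eigenvalues exist through Lidskii's theorem and a semiclassical trace is the method of Helffer, Robert, and Wang \cite{HRW}, following Chanillo, Helffer, and Laptev \cite{CHL}. Its combination with a normal families argument appears in Robert \cite{R}. We also use Ehrenpreis cutoffs, weights of Agmon type, and, for $\gamma=0$, the test function argument of Donsker and Varadhan \cite{DV}.

\section{Overview of the Proof}
We treat two cases together. In case (L), $n=3$ and $L$ is the linearized Landau operator. In case (K), $n=1$, $L=-\partial_v\sigma\partial_v$ is as in Theorem \ref{main3}, and $\|\cdot\|_\sigma$ is the $H^1$ norm. In both, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\R^n_v)$, and the $k$-th Fourier mode of (\ref{lin}) evolves under
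\[
G_k=L+ik\cdot v.
\]
Below, $N$ is a large integer and constants do not depend on $N$.

The first step turns an eigenfunction of $G_{Ne_1}$ into a solution that is almost invisible from $\omega$.

\begin{proposition}\label{packet}
There is $c>0$, absolute in case (K) and depending only on $\gamma$ in case (L), with the following property. Put $b=cd^2$ in case (L) with $\gamma=0$, and $b=cd$ otherwise. Fix $T>0$, let $N$ be sufficiently large, and suppose that
\[
G_{Ne_1}\varphi=\lambda\varphi,\qquad\|\varphi\|=1,\qquad|\lambda|T\le bN/2.
\]
Then $g_t+v\cdot\nabla_xg+Lg=0$ has a solution
\[
g(t,x)=\sum_{k\in\Z^n,\ |k-Ne_1|_\infty\le N/2}e^{ik\cdot x}g_k(t),\qquad g_k\in C^1([0,T];D(G_k)),
\]
such that, for $0\le t\le T$,
\begin{align}
&g_{Ne_1}(T)=m_N\varphi,\qquad|m_N|\ge N^{-n}e^{-2|\lambda|T},\label{low}\\
&\|g(t,x)\|\le CNe^{-bN/2}\ \text{ for }x\in\T^n\setminus(-d,d)^n,\label{small}\\
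&\|g(t,x)\|_\sigma\le CN\ \text{ for }x\in\T^n.\label{crude}
\end{align}
\end{proposition}

The reason is a scaling identity. If the space and time frequencies are both multiplied by $\kappa$, the resolvent of $G_{Ne_1}$ becomes $\kappa^{-1}$ times that of $\kappa^{-1}L+iNv_1$. The latter operator is accretive for all complex $\kappa$ with $\Re\kappa>0$. Hence, once high time frequencies are filtered out, the solution is holomorphic in $|k|$ up to an exponentially small error. Holomorphy in the direction of $k$ comes from complex rotations of the velocity.

By duality we obtain a necessary condition for controllability.

\begin{corollary}\label{free}
If (\ref{hole}) holds and (\ref{lin}) is null controllable in time $T$, then for all large $N$ the operator $G_{Ne_1}$ has no eigenvalue with $|\lambda|\le bN/(8T)$.
\end{corollary}

The second step is to find eigenvalues of size $O(N)$. Put
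\[
h=N^{-1/2},\qquad B=N^{-1}G_{Ne_1}=h^2L+iv_1.
\]
Let $z_j=z_j(N)$ be the eigenvalues of $B$, with algebraic multiplicity. They satisfy $\Re z_j\ge0$, and a priori there may be none. Define
\[
\varrho(y)=\sigma(y)^{-1/2}\ \text{ in case (K)},\qquad\varrho(y)=\int_{\R^2}\det\sigma(y,v')^{-1/2}\,dv'\ \text{ in case (L)}.
\]

\begin{proposition}\label{trace}
In case (K), and in case (L) with $\gamma>0$, the function $\varrho$ is bounded and continuous. For each $s>0$,
\begin{gather}
h^n\sum_j|z_j+s|^{-6}\le C_s,\label{weyl}\\
\lim_{N\to\infty}h^n\sum_j(z_j+s)^{-7}=\mathcal I(s):=c_n\int_\R(s+iy)^{n/2-7}\varrho(y)\,dy,\label{limit}
\end{gather}
where $c_n>0$.
\end{proposition}

The function $\mathcal I$ can vanish identically only if $\varrho$ is constant. This yields the next statement for $\gamma>0$. When $\gamma=0$ the integral defining $\varrho$ diverges, and we use positivity in the Fourier variables instead.

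\begin{proposition}\label{eigen}
In case (L) there is $\Lambda>0$, depending only on $\gamma\in[0,1]$, such that for every large $N$ the operator $G_{Ne_1}$ has an eigenvalue with $|\lambda|\le\Lambda N$.
\end{proposition}

Theorem \ref{main} then holds with $T_0=b/(8\Lambda)$. Section 3 proves the three propositions. Section 4 derives the corollary and the theorems from them.

\section{Proof of Auxiliary Results}
\subsection{The Collision Operator}
In case (L), the matrix $\sigma$ is smooth and positive definite. Its eigenvalue along $v$ is comparable to $\la v\ra^\gamma$, and its eigenvalue on $v^\perp$ is comparable to $\la v\ra^{\gamma+2}$; see \cite{DL} and \cite[Lemma 3]{G}. Equivalently,
\begin{equation}\label{sigma}
\sigma(v)\xi\cdot\xi\asymp\la v\ra^\gamma\big(|\xi|^2+|v\times\xi|^2\big).
\end{equation}
Put $D=\nabla+v/2$. Since $a(z)z=0$, integration by parts gives
\[
\la Lf,p\ra=\int\sigma Df\cdot D\bar p\,dv-\iint\sqrt{\mu\mu_*}\,a(v-v_*)(Df)_*\cdot D\bar p\,dv_*dv.
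\]
Symmetrization in $v,v_*$ shows that this form is nonnegative. It is invariant under rotations, and
\begin{equation}\label{split}
L=-\nabla\cdot\sigma\nabla+\tfrac14\sigma v\cdot v-\tfrac12\nabla\cdot(\sigma v)-K.
\end{equation}
The kernel of $K$ is obtained by applying $D^*$ in both variables to $\sqrt{\mu\mu_*}\,a(v-v_*)$. It is square integrable because $\gamma\ge0$, so $K$ is bounded. From $\sigma v=\int a(v-v_*)v_*\mu_*\,dv_*$ we get $\nabla\cdot(\sigma v)=O(\la v\ra^{\gamma+1})$. Together with (\ref{sigma}), this shows that
\begin{equation}\label{coercive}
L\ge0,\qquad\la Lf,f\ra+\|f\|^2\asymp\|f\|_\sigma^2.
\end{equation}
The same relations are clear in case (K). We take $L$ to be the self-adjoint operator of this closed form.

\begin{lemma}\label{accretive}
For $\Re\kappa>0$, the operator $A_\kappa=\kappa^{-1}L+iNv_1$, with domain $D(L)\cap D(v_1)$, is maximal accretive and has compact resolvent. For $\tau\in\R$, the operator $(A_\kappa+1+i\tau)^{-1}$ has norm at most $1$ and is holomorphic in $\kappa$.
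\end{lemma}
\begin{proof}
In case (L), (\ref{coercive}) shows that $v_1$ is $L$-bounded with relative bound zero, and $H_\sigma$ embeds compactly in $L^2$.

In case (K), $\Im\la Lf,vf\ra=\Im\int\sigma f'\bar f$ for $f\in C_c^\infty$. Expanding the square gives
\[
\|(L+i\kappa Nv)f\|^2\ge\Big(1-\frac{|\Im\kappa|}{|\kappa|}\Big)\big(\|Lf\|^2+\|\kappa Nvf\|^2\big)-C|\kappa|N\|f'\|\|f\|.
\]
Thus $A_\kappa$ is closed on the stated domain, which embeds compactly in $L^2$. A function $p$ orthogonal to the range of $A_\kappa+1$ solves the adjoint differential equation. Testing that equation with $\zeta^2p$, for a cutoff $\zeta$, gives $\|\zeta p\|\le C_\kappa\|\zeta'p\|$, so $p=0$.

Holomorphy follows in both cases because the domain does not depend on $\kappa$.
\end{proof}

We also need a bound for the nonlinear term. Its weak form is
\[
\la\Gamma(f),p\ra=-\iint\sqrt{\mu_*}\,a(v-v_*)\big(f_*\nabla f-f(\nabla f)_*\big)\cdot D\bar p\,dv_*dv.
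\]
By (\ref{sigma}),
\[
a(v-v_*)\xi\cdot\xi=|v-v_*|^\gamma|(v-v_*)\times\xi|^2\le C\la v_*\ra^{\gamma+2}\sigma(v)\xi\cdot\xi.
\]
The Cauchy--Schwarz inequality for the form $a$ therefore gives
\begin{equation}\label{gamma}
|\la\Gamma(f),p\ra|\le C\|f\|_\sigma^2\|p\|_\sigma.
\end{equation}

\subsection{Complex Rotations}
This subsection concerns case (L). Let $\Pi_\ell$ be the orthogonal projection onto the functions whose restrictions to spheres centered at $0$ are spherical harmonics of degree $\ell$. It commutes with $L$, and $\Pi_{\ell'}v_1\Pi_\ell=0$ unless $|\ell-\ell'|=1$. If $p=\Pi_\ell p$, then (\ref{sigma}) gives
\[
\|p\|_\sigma^2\ge c\int\la v\ra^\gamma(\ell^2+\la v\ra^2)|p|^2\,dv.
\]
Since $\ell^2+\la v\ra^2\ge\ell^{1+\gamma}\la v\ra^{1-\gamma}$, there are $c_*>0$ and $\ell_*\ge1$, depending only on $\gamma$, such that
\begin{equation}\label{angular}
\la Lp,p\ra\ge c_*\big(\ell^2\|p\|^2+\ell^{1+\gamma}\||v|^{1/2}p\|^2\big)\ \text{ if }p=\Pi_\ell p,\ \ell\ge\ell_*.
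\end{equation}

\begin{lemma}\label{weight}
Let $0<\delta\le1/2$, $G_{Ne_1}\varphi=\lambda\varphi$, and $\|\varphi\|=1$. Put
\[
\ell_0=\Big\lceil\max\big\{\ell_*,\ (8\delta N/c_*)^{1/(1+\gamma)},\ (4|\lambda|/c_*)^{1/2}\big\}\Big\rceil,\qquad W=\sum_\ell e^{\delta(\ell-\ell_0)_+}\Pi_\ell.
\]
Then $\|W(A_\kappa+1+i\tau)^{-1}\varphi\|\le\sqrt2$ for $|\kappa-1|\le1/2$ and $\tau\in\R$.
\end{lemma}
\begin{proof}
Replace the weights by $w_\ell=\min(e^{\delta(\ell-\ell_0)_+},J)$, with $J\ge1$. Then $W$ is bounded and preserves $D(L)$, and it suffices to prove the bound for each $J$.

Let $f\in D(L)$, $p=Wf$, and $p_\ell=\Pi_\ell p$. Then
\[
\la Wv_1f,p\ra-\la v_1p,p\ra=\sum_{|\ell-\ell'|=1}\Big(\frac{w_{\ell'}}{w_\ell}-1\Big)\la v_1p_\ell,p_{\ell'}\ra.
\]
The coefficients are at most $2\delta$ in modulus, and they vanish unless $\ell,\ell'\ge\ell_0$. The sum is thus bounded by $4\delta\sum_{\ell\ge\ell_0}\||v|^{1/2}p_\ell\|^2$. As $\Re\kappa^{-1}\ge1/2$, (\ref{angular}) and the choice of $\ell_0$ give
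\begin{equation}\label{wacc}
\Re\la WA_\kappa f,Wf\ra\ge\frac{c_*\ell_0^2}2X,\qquad X=\sum_{\ell\ge\ell_0}\|p_\ell\|^2.
\end{equation}
In particular, $\|W(A_\kappa+1+i\tau)^{-1}\varphi\|\le\|W\varphi\|$.

Now take $\kappa=1$ and $f=\varphi$. The left side of (\ref{wacc}) is at most $|\lambda|(1+X)\le c_*\ell_0^2(1+X)/4$. Hence $X\le1$ and $\|W\varphi\|^2\le2$.
\end{proof}

For $\alpha=(\alpha_2,\alpha_3)$ put $R_\alpha=\exp(\alpha_2\Omega_2+\alpha_3\Omega_3)$, where $\Omega_j=e_j\otimes e_1-e_1\otimes e_j$. For real $\alpha$ let $U_\alpha f=f\circ R_\alpha^{-1}$. This operator is unitary, and
\begin{equation}\label{conj}
U_\alpha G_kU_\alpha^{-1}=G_{R_\alpha k}.
\end{equation}
On the range of $\Pi_\ell$, each generator $(\Omega_jv)\cdot\nabla$ has norm $\ell$. Hence $U_\alpha W^{-1}$ extends holomorphically to complex $\alpha$, with
\begin{equation}\label{rot}
\|U_\alpha W^{-1}\|\le e^{\delta\ell_0}\ \text{ for }|\alpha_2|+|\alpha_3|<\delta.
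\end{equation}

The map $(\kappa,\alpha)\mapsto\kappa R_\alpha e_1$ has the identity as its differential at $(1,0,0)$. So there is an absolute constant $\delta_0\in(0,1/200]$ with the following property. For $\delta\le\delta_0$, on the complex polydisc $|k-Ne_1|_\infty\le\delta N/3$ we can write
\begin{equation}\label{polar}
k=\kappa NR_\alpha e_1,\qquad|\kappa-1|<\delta,\qquad|\alpha_2|+|\alpha_3|<\delta,
\end{equation}
where $\kappa$ and $\alpha$ are holomorphic in $k$ and real for real $k$.

\subsection{Concentrated Solutions}
\begin{proof}[Proof of Proposition \ref{packet}]
In case (K), set $\kappa=k/N$, $U_\alpha=W=I$, and $\ell_0=0$. In case (L), use the notation of the previous subsection.

\emph{Step 1: parameters.} Take $\delta=d\min(\delta_0/\pi,10^{-4}c_*)$ in case (L) with $\gamma=0$, and $\delta=\delta_0$ otherwise. Put
\[
b=\frac{\delta d}{130},\qquad r=\frac{\delta N}9,\qquad q=\Big\lceil\frac{10}d\Big\rceil\le\frac{14}d,
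\]
and let $P$ be the largest even integer not exceeding $r/q$. For large $N$,
\begin{equation}\label{param}
bN\le P\le r,\qquad\delta\ell_0\le P/4.
\end{equation}
Indeed, $|\lambda|=O(N)$, so $\ell_0=o(N)$ when $\gamma>0$. When $\gamma=0$ we have $\delta\ell_0\le8\cdot10^{-4}\delta dN+O(\sqrt N)$, which is less than $bN/4$.

\emph{Step 2: averaging in time.} Let $\eta$ be the $P$-fold convolution of $(P/T)\one_{[0,T/P]}$. It is a $C^{P-2}$ probability density supported in $[0,T]$, with $\|\eta'\|_{L^1}\le2P/T$ and
\[
H(z):=\int\eta(s)e^{zs}\,ds=\Big(\frac{e^{zT/P}-1}{zT/P}\Big)^P.
\]
For real $k$ with $|k-Ne_1|_\infty\le3r$, and $\kappa,\alpha$ as in (\ref{polar}), define
\[
y_k(t)=U_\alpha\int_0^T\eta(s)e^{-(t+s)G_{\kappa Ne_1}}\varphi\,ds.
\]
By (\ref{conj}) and integration by parts in $s$, we have $y_k\in C^1([0,T];D(G_k))$ and
\begin{equation}\label{yk}
y_k'+G_ky_k=0,\qquad\|y_k\|\le1,\qquad\|G_ky_k\|\le2P/T.
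\end{equation}
At the central frequency, $y_{Ne_1}(T)=e^{-\lambda T}H(-\lambda)\varphi$. For $|w|\le1/2$ one has $|(e^w-1)/w|\ge1-\frac35|w|\ge e^{-|w|}$. Taking $w=-\lambda T/P$ gives
\begin{equation}\label{center}
|e^{-\lambda T}H(-\lambda)|\ge e^{-2|\lambda|T}.
\end{equation}

\emph{Step 3: holomorphic approximation.} Since $G_{\kappa Ne_1}=\kappa A_\kappa$, the function $s\mapsto\one_{s>0}e^{-\kappa s}e^{-sG_{\kappa Ne_1}}\varphi$ has Fourier transform $(\kappa A_\kappa+\kappa+i\xi)^{-1}\varphi$. Pair it with $e^{\kappa s}\eta(s-t)$, apply Parseval's formula, and substitute $\xi=\kappa\tau$. The result is
\begin{equation}\label{rep}
y_k(t)=\frac1{2\pi}\int_\R e^{zt}H(z)\,U_\alpha(A_\kappa+1+i\tau)^{-1}\varphi\,d\tau,\qquad z=\kappa(1+i\tau).
\end{equation}
Let $Y_k(t)$ be the same integral taken over $|\tau|\le\tau_0:=6eP/T$. For real $k$ and large $N$,
\[
|H(z)|\le\Big(\frac{6P}{T|\tau|}\Big)^P=e^{-P}\Big(\frac{\tau_0}{|\tau|}\Big)^P,
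\]
and the operators in (\ref{rep}) have norm at most $1$. Therefore
\begin{equation}\label{error}
\|y_k(t)-Y_k(t)\|\le Ce^{-P}.
\end{equation}

By Lemmas \ref{accretive} and \ref{weight} and by (\ref{rot}), $Y_k(t)$ extends holomorphically to the polydisc $|k-Ne_1|_\infty\le3r$. There $\Re z\le2+\delta\tau_0$, so
\[
|e^{zt}H(z)|\le e^{4T+12e\delta P}\le e^{4T+P/4}.
\]
With (\ref{rot}) and (\ref{param}), we obtain on the whole polydisc
\begin{equation}\label{M}
\|Y_k(t)\|\le M:=CNe^{P/2}.
\end{equation}

\emph{Step 4: summation.} Let $\chi_1$ be the $P$-fold convolution of the uniform probability on $\{-q,\dots,q\}$. It is supported in $[-r,r]$. Since it is the convolution square of an even probability with at most $r+1$ atoms, $\chi_1(0)\ge(r+1)^{-1}$. Write $\partial F(j)=F(j)-F(j-1)$. Placing one difference on each of $p$ convolution factors gives
\begin{equation}\label{chi}
\|\partial^p\chi_1\|_{\ell^1}\le q^{-p},\qquad0\le p\le P.
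\end{equation}
Put $\chi(j)=\chi_1(j_1)\cdots\chi_1(j_n)$ and
\[
g(t,x)=\sum_{j\in\Z^n}\chi(j)e^{i(Ne_1+j)\cdot x}y_{Ne_1+j}(t).
\]
This is an exact solution by (\ref{yk}). Estimate (\ref{low}) follows from (\ref{center}), and (\ref{crude}) follows from (\ref{yk}) and (\ref{coercive}).

It remains to prove (\ref{small}). By (\ref{error}), we may replace $y_{Ne_1+j}(t)$ by $Z(j)=Y_{Ne_1+j}(t)$. If $x\notin(-d,d)^n$, then $|1-e^{ix_\nu}|\ge2d/\pi$ for some $\nu$. Taking differences in $j_\nu$, we have
\begin{gather*}
(1-e^{ix_\nu})^P\sum_j\chi(j)Z(j)e^{ij\cdot x}=\sum_j\partial^P(\chi Z)(j)e^{ij\cdot x},\\
\partial^P(\chi Z)(j)=\sum_{p=0}^P\binom Pp(\partial^{P-p}\chi)(j-pe_\nu)\,\partial^pZ(j).
\end{gather*}
Only values of $Z$ on $|j|_\infty\le r+P\le2r$ occur. A $p$-th difference is an average of $p$-th derivatives, so Cauchy's inequality on discs of radius $r$ and (\ref{M}) give
\[
\|\partial^pZ\|\le Mp!\,r^{-p}\le M(P/r)^p\le Mq^{-p}.
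\]
Combining this with (\ref{chi}), we find
\[
\Big\|\sum_j\chi(j)Z(j)e^{ij\cdot x}\Big\|\le M\Big(\frac\pi{2d}\cdot\frac2q\Big)^P\le M\Big(\frac\pi{10}\Big)^P\le CNe^{-P/2}.
\]
Since $P\ge bN$, this proves (\ref{small}).
\end{proof}

\subsection{The Trace Formula}
Throughout this subsection, $\gamma>0$ in case (L). Fix $s>0$, put $\mathcal R=(B+s)^{-1}$, and allow constants to depend on $s$. We write $\|\cdot\|_{S_p}$ for the Schatten norms.

\begin{lemma}\label{schatten}
If $p=\mathcal Rf$, then
\begin{equation}\label{energy}
\|\la v_1\ra^{1/2}p\|^2+h^2\|p\|_\sigma^2\le C\|f\|^2.
\end{equation}
Moreover, there is $\nu>0$ such that, for all $M\in\{1,2,4,\dots\}$,
\begin{equation}\label{tails}
\|\mathcal R\|_{S_6}^6\le Ch^{-n},\qquad\|\one_{|v|\ge M}\mathcal R^7\|_{S_1}\le CM^{-\nu}h^{-n}.
\end{equation}
\end{lemma}
\begin{proof}
The real part of $\la f,p\ra$ and (\ref{coercive}) give $\|p\|^2+h^2\|p\|_\sigma^2\le C\|f\|^2$. Multiplication by $\beta=v_1/\la v_1\ra$ is bounded for $\|\cdot\|_\sigma$. Hence
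\[
\int v_1\beta|p|^2\,dv=\Im\la f,\beta p\ra-h^2\Im\la Lp,\beta p\ra\le C\|f\|^2,
\]
which proves (\ref{energy}). Next, for each $E\ge1$, we approximate $\mathcal R$ by an operator of finite rank.

In case (K), divide $[-E,E]$ into intervals of length comparable to $hE^{-1/2}$. Replace $p$ by its mean on each interval and by $0$ outside. By (\ref{energy}) and Poincar\'e's inequality, $\mathcal R$ is within $CE^{-1/2}$ of an operator of rank at most $Ch^{-1}E^{3/2}$. So at most $Ch^{-1}t^{-3}$ of its singular values exceed $t$, and the first bound in (\ref{tails}) follows. The second follows from the first and $\|\one_{|v|\ge M}\mathcal R\|\le CM^{-1/2}$.

In case (L), (\ref{energy}) shows that the squared norm of $p$ outside
\[
X_E=\{|v_1|\le E,\ h^2\la v\ra^{\gamma+2}\le E\}
\]
is at most $CE^{-1}\|f\|^2$. Consider a shell $2^j\le|v|<2^{j+1}$, $j\ge0$, that meets $X_E$. Then
\[
r_j:=h2^{j\gamma/2}E^{-1/2}\le2^{-j}.
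\]
Partition the shell into cells that are products, in polar coordinates, of a radial interval of length comparable to $r_j$ and a patch of $S^2$. For the patches, project radially a grid of squares of side comparable to $r_j$ on the faces of $[-1,1]^3$. On each cell $\mathcal C$, Poincar\'e's inequality and (\ref{sigma}) give
\[
\int_{\mathcal C}|p-p_{\mathcal C}|^2\le Cr_j^2\int_{\mathcal C}|\nabla p|^2+|v\times\nabla p|^2\le\frac{Ch^2}E\int_{\mathcal C}\sigma\nabla p\cdot\nabla\bar p,
\]
where $p_{\mathcal C}$ is the mean of $p$. A cell that meets $X_E$ lies in the band $|v_1|/|v|\le CE2^{-j}$. The number of such cells in the shell is therefore at most
\[
C\,\frac{2^j}{r_j}\cdot\frac{E2^{-j}}{r_j^2}=Ch^{-3}E^{5/2}2^{-3j\gamma/2}.
\]
This is summable in $j$ because $\gamma>0$. The unit ball is treated in the same way with $O(h^{-3}E^{3/2})$ cubes of side $hE^{-1/2}$.

Replace $p$ by its means on these cells and by $0$ elsewhere. For $M\in\{0,1,2,4,\dots\}$, this shows that $\one_{|v|\ge M}\mathcal R$ is within $CE^{-1/2}$ of an operator of rank at most $Ch^{-3}E^{5/2}\la M\ra^{-3\gamma/2}$. So at most $Ch^{-3}t^{-5}\la M\ra^{-3\gamma/2}$ of its singular values exceed $t$, and none exceeds $1/s$. Consequently,
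\[
\|\one_{|v|\ge M}\mathcal R\|_{S_6}^6\le Ch^{-3}\la M\ra^{-3\gamma/2}.
\]
H\"older's inequality for Schatten norms gives (\ref{tails}) with $\nu=\gamma/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
In case (L), $\det\sigma\asymp\la v\ra^{3\gamma+4}$. Thus $\varrho$ is continuous and
\begin{equation}\label{rho}
\varrho(y)\asymp\la y\ra^{-3\gamma/2}.
\end{equation}

We use two classical facts \cite{S} about the eigenvalues $\lambda_j(A)$ of a compact operator $A$. Weyl's inequality states that $\sum|\lambda_j(A)|^p\le\|A\|_{S_p}^p$. Lidskii's theorem states that $\tr A=\sum\lambda_j(A)$ if $A$ is of trace class. The first gives (\ref{weyl}). By the second, it remains to show that $h^n\tr\mathcal R^7\to\mathcal I(s)$.

Fix a real $\psi\in C_c^\infty(\{|v|<1\})$ with $\|\psi\|=1$, and put
\[
\psi_y(v)=h^{-n/4}\psi\big((v-y)/\sqrt h\big),\qquad e_{y,\xi}(v)=\psi_y(v)e^{i\xi\cdot v/h}.
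\]
For $Z\subset\R^{2n}$ define
\[
\Theta_Z=(2\pi h)^{-n}\int_Z\la\,\cdot\,,e_{y,\xi}\ra e_{y,\xi}\,dy\,d\xi.
\]
By Plancherel's theorem $\Theta_{\R^{2n}}=I$, so $0\le\Theta_Z\le I$. Split $\R^{2n}$ into
\[
Z_0=\{|y|\le M+1,\ |\xi|\le M\},\quad Z_1=\{|y|>M+1\},\quad Z_2=\{|y|\le M+1,\ |\xi|>M\}.
\]

Since $\Theta_{Z_1}=\Theta_{Z_1}\one_{|v|\ge M}$, (\ref{tails}) gives $h^n|\tr\Theta_{Z_1}\mathcal R^7|\le CM^{-\nu}$. Next,
\[
\|\Theta_{Z_2}p\|^2\le\la\Theta_{Z_2}p,p\ra\le M^{-2}\int\|h\nabla(\psi_yp)\|^2\,dy\le CM^{-2}\big(h^2\|\nabla p\|^2+h\|p\|^2\big).
\]
By (\ref{energy}), $\|\Theta_{Z_2}\mathcal R\|\le C/M$, and hence $h^n|\tr\Theta_{Z_2}\mathcal R^7|\le C/M$.

Finally, let $b_0(y,\xi)=iy_1+\sigma(y)\xi\cdot\xi$. Direct differentiation, using (\ref{split}) and the boundedness of $K$ in case (L), gives $\|(B-b_0(y,\xi))e_{y,\xi}\|\le C_M\sqrt h$ on $Z_0$. As $\|\mathcal R\|\le1/s$, it follows that $\la\mathcal R^7e_{y,\xi},e_{y,\xi}\ra\to(b_0+s)^{-7}$ uniformly on $Z_0$. Letting $h\to0$ and then $M\to\infty$, we obtain
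\[
\lim h^n\tr\mathcal R^7=(2\pi)^{-n}\iint\big(s+iy_1+\sigma(y)\xi\cdot\xi\big)^{-7}\,d\xi\,dy.
\]
The integral converges absolutely, because $|b_0+s|\ge c(\la y_1\ra+\sigma\xi\cdot\xi)$ and $\varrho$ is bounded. The inner integral is a positive constant times $(s+iy_1)^{n/2-7}\det\sigma(y)^{-1/2}$. This proves (\ref{limit}).
\end{proof}

The function $\mathcal I$ is holomorphic for $\Re s>0$, and $\varrho$ can be read off from it.

\begin{lemma}\label{cauchy}
If $\mathcal I\equiv0$, then $\varrho$ is constant. If $\mathcal I$ extends holomorphically to $\mathcal U_r=\{\Re s>0\}\cup\{|s|<r\}$, then $\varrho$ extends holomorphically from $(-r,r)$ to the disc of radius $r$.
\end{lemma}
\begin{proof}
Let $m=(13-n)/2$, which is an integer. By the Beta integral, for $\Re s>0$,
\[
\mathcal J(s):=\int_0^\infty t^{-1/2}\mathcal I(s+t)\,dt=c\int_\R(s+iy)^{-m}\varrho(y)\,dy,\qquad c>0.
\]
Therefore
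\[
\Im\big(i^m\mathcal J(\epsilon-iy)\big)=\frac c{(m-1)!}\,\partial_y^{m-1}\int_\R\frac{\epsilon\,\varrho(y')}{(y'-y)^2+\epsilon^2}\,dy'.
\]
As $\epsilon\downarrow0$, this converges in distributions to a positive multiple of $\varrho^{(m-1)}$.

If $\mathcal I\equiv0$, then $\varrho$ is a bounded polynomial, hence constant. If $\mathcal I$ extends to $\mathcal U_r$, then so does $\mathcal J$, since $\mathcal U_r+t\subset\mathcal U_r$ for $t\ge0$. The function $\Phi(y)=i^m\mathcal J(-iy)$ is then holomorphic for $|y|<r$. On $(-r,r)$, $\varrho^{(m-1)}$ is a multiple of $\Phi(y)-\overline{\Phi(\bar y)}$, which is holomorphic in the same disc.
\end{proof}

\subsection{Existence of Eigenvalues}
\begin{proof}[Proof of Proposition \ref{eigen} for $\gamma>0$]
By (\ref{rho}), $\varrho$ is not constant. So $\mathcal I(s)\ne0$ for some $s>0$, and by (\ref{limit}) the operator $B$ has eigenvalues for all large $N$. Since $|z_j+s|\ge|z_j|$, Proposition \ref{trace} gives, for large $N$,
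\[
\tfrac12|\mathcal I(s)|\min_j|z_j|\le\min_j|z_j+s|\cdot h^3\sum_j|z_j+s|^{-7}\le C_s.
\]
Take $\Lambda=2C_s/|\mathcal I(s)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eigen} for $\gamma=0$]
Now $\sigma=(2+|v|^2)I-v\otimes v$, and (\ref{split}) reads
\[
L=-2\Delta-\Delta_S+\tfrac12|v|^2-3-K,\qquad\Delta_S=\nabla_S\cdot\nabla_S,\quad\nabla_S=v\times\nabla.
\]
The kernel of $K$ is $\sqrt{\mu\mu_*}$ times a polynomial of degree at most $3$ in $v_*$. Let $\phi$ be the angle around the first axis. The functions $e^{4i\phi}p$, with $p$ axisymmetric, form a reducing subspace for $G_{Ne_1}$, and $K$ vanishes on it.

Take the Fourier transform in $v$ and write the dual variable as $\sqrt N\,y$. On this subspace $G_{Ne_1}$ becomes the following operator on axisymmetric functions, where $r^2=y_2^2+y_3^2$:
\[
\mathcal A=-\frac1{2N}\Delta-\Delta_S-\sqrt N\partial_1+V,\qquad V=2N|y|^2-3+\frac{16}{r^2}\Big(|y|^2+\frac1{2N}\Big).
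\]
It is associated with a real, closed, sectorial form. The form domain consists of the $p$ for which $\nabla p$, $\nabla_Sp$, $\la y\ra p$, and $\la y\ra p/r$ lie in $L^2$. This domain is stable under $p\mapsto p_+$ for real $p$, and the form vanishes on the pair $(p_+,p_-)$. By the Beurling--Deny criterion \cite[Theorem 2.6]{O}, $e^{-t\mathcal A}$ preserves positivity.

Let $\lambda_0\in[0,\infty]$ be the infimum of the real parts of the spectrum of $\mathcal A$. For a positive semigroup, $(\mathcal A-\lambda)^{-1}$ preserves positivity for real $\lambda<\lambda_0$, and $\lambda_0$ belongs to the spectrum if it is finite \cite[Section VI.1]{EN}. The resolvent is compact, so it suffices to prove that $\lambda_0\le CN$.

Fix a real $\lambda<\lambda_0$. Apply $(\mathcal A-\lambda)^{-1}$ to a nonzero, nonnegative, axisymmetric function in $C_c^\infty(\{r>0\})$. By elliptic regularity and the strong maximum principle, the result $p$ is smooth and positive on $\{r>0\}$, and $\mathcal Ap\ge\lambda p$ there.

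Choose, independently of $N$, a function $\psi=\psi_1(r)\psi_2(|y|)$ with $\|\psi\|=1$. Here $\psi_1\ge0$ is smooth, nondecreasing, and zero near $0$, and $0\le\psi_2\in C_c^\infty(0,\infty)$. Let $\vartheta$ be the polar angle measured from $e_1$, let $e_\vartheta$ be the corresponding unit vector, and put
\[
J=\frac1r\Big(\int_0^rt\psi_1(t)^2\,dt\Big)(\psi_2^2)'(|y|)\,e_\vartheta.
\]
This field is smooth, compactly supported in $\{r>0\}$, and tangent to spheres. The formula $\nabla\cdot(je_\vartheta)=r^{-1}\partial_\vartheta(j\sin\vartheta)$ gives $\nabla\cdot J=\partial_1(\psi^2)$. Since $\psi_1$ is nondecreasing, $|J|\le C\psi$. Hence, for $w=\log p$,
\[
\Big|\int\psi^2\partial_1w\Big|=\Big|\int J\cdot\nabla w\Big|\le C\int\psi|\nabla_Sw|\le C\|\psi\nabla_Sw\|.
\]
Multiplying $\mathcal Ap\ge\lambda p$ by $\psi^2/p$ and integrating by parts, we get
\begin{align*}
\lambda\le{}&\frac1{2N}\int\big(2\psi\nabla\psi\cdot\nabla w-\psi^2|\nabla w|^2\big)+\int\big(2\psi\nabla_S\psi\cdot\nabla_Sw-\psi^2|\nabla_Sw|^2\big)\\
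&+C\sqrt N\|\psi\nabla_Sw\|+\int V\psi^2.
\end{align*}
By Young's inequality the right side is at most $CN$, with $C$ independent of $p$ and $\lambda$. Thus $\lambda_0\le CN$.
\end{proof}

\section{Proof of the Non-Controllability Results}
\subsection{Corollary \ref{free} and Theorem \ref{main}}
Null controllability in time $T$ is equivalent \cite[Theorem 2.44]{C} to the inequality
\begin{equation}\label{obs}
\|p(0)\|_{L^2(\T^n\times\R^n)}\le C\|p\|_{L^2((0,T)\times\omega\times\R^n)}
\end{equation}
for all $L^2$ solutions of the adjoint equation
\begin{equation}\label{adj}
-p_t-v\cdot\nabla_xp+Lp=0.
\end{equation}
The equation is real, so complex solutions may be used.

\begin{proof}[Proof of Corollary \ref{free}]
Suppose that, for infinitely many $N$, there is an eigenvalue with $|\lambda|T\le bN/8$. Let $g$ be given by Proposition \ref{packet}. Then $p(t,x)=g(T-t,-x)$ solves (\ref{adj}). The cube in (\ref{hole}) is symmetric, so (\ref{low}), (\ref{small}), and (\ref{obs}) give
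\[
N^{-n}e^{-bN/4}\le CNe^{-bN/2}.
\]
This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T_0=b/(8\Lambda)$. If $T<T_0$, the eigenvalues of Proposition \ref{eigen} satisfy $|\lambda|\le bN/(8T)$. By Corollary \ref{free}, the equation is not null controllable in time $T$.
\end{proof}

\subsection{Theorem \ref{main2}}
\begin{proof}[Proof of Theorem \ref{main2}]
Take $\lambda$ from Proposition \ref{eigen}, with a normalized eigenfunction $\varphi$, and let $g$ and $p$ be as above. By (\ref{coercive}), $\|\varphi\|_\sigma^2\le C(1+\Re\lambda)\le CN$. Mollify $\varphi$ at scale $cN^{-1/2}$ and cut it off at radius $CN^{1/(\gamma+2)}$, with $c$ small and $C$ large. This gives $\psi_N\in C_c^\infty(\R^3)$ with $\|\psi_N-\varphi\|\le1/2$. Each weighted Sobolev norm of $\psi_N$ grows at most polynomially in $N$. Put
\[
\epsilon=e^{-bN/4},\qquad f_0^N=\epsilon\Re\big(e^{-iNx_1}\psi_N(v)\big).
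\]
These functions have mean zero in $x$ and tend to zero in all the stated norms. Since $\gamma>0$, we have $\mu^{-1/2}\le e^{o(N)}$ on the support of $\psi_N$. Thus $\mu+\sqrt\mu f_0^N>0$ for large $N$, and we discard the remaining indices.

The function $p(0)$ has Fourier coefficient $m_N\varphi$ at $-Ne_1$ and $0$ at $Ne_1$. Also $2|\lambda|T\le(T/T_0)bN/4$. By (\ref{low}),
\[
\Big|\int_{\T^3}\la f_0^N,p(0)\ra\,dx\Big|\ge cN^{-3}\epsilon^{1+T/T_0}.
\]
Suppose that $f$ and $u$ satisfy (\ref{nonlin}) and (\ref{holder}), with $f(0)=f_0^N$ and $f(T)=0$. Testing the equation with $p$ gives
\[
-\int_{\T^3}\la f_0^N,p(0)\ra\,dx=\int_0^T\!\!\int_{\T^3}\la\one_\omega u+\Gamma(f),p\ra\,dx\,dt.
\]
Apply (\ref{small}) to the first term on the right, and (\ref{gamma}) and (\ref{crude}) to the second. For some $A$ independent of $N$, we obtain
\[
\epsilon^{1+T/T_0}\le CN^A\big(\epsilon^{2+\theta}+\epsilon^{2\theta}\big).
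\]
Since $1+T/T_0<2\theta<2+\theta$ and $\epsilon$ is exponentially small, this is false for large $N$.
\end{proof}

\subsection{Theorem \ref{main3}}
\begin{proof}[Proof of Theorem \ref{main3}]
(1) Put $r=b/(8T)$. By Corollary \ref{free}, for large $N$ none of the points $-z_j$ lies in $\mathcal U_r$. Hence $|z_j+s|\ge c|z_j+1|$ when $s$ ranges over a compact subset of $\mathcal U_r$. By (\ref{weyl}), the functions $h\sum_j(z_j+s)^{-7}$ are holomorphic and locally uniformly bounded on $\mathcal U_r$. They converge to $\mathcal I$ on $(0,\infty)$, so by Vitali's theorem $\mathcal I$ extends holomorphically to $\mathcal U_r$. Lemma \ref{cauchy} now applies to $\varrho=\sigma^{-1/2}$.

(2) Suppose that the equation is null controllable in every time. By Corollary \ref{free}, $\inf_j|z_j|\to\infty$ as $N\to\infty$, with the convention $\inf\emptyset=\infty$. Then (\ref{weyl}) and (\ref{limit}) give $\mathcal I\equiv0$, and $\sigma$ is constant by Lemma \ref{cauchy}.

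The converse is known, and we recall the argument. It rests on \cite[Theorem 2.1]{BPS}, which we need in the following form. Let $S(t)$ be a strongly continuous contraction semigroup on $L^2(\mathcal O)$, let $\mathcal O'\subset\mathcal O$ be open, and let $\pi_k$, $k\ge1$, be orthogonal projections. Suppose that, for all $g$, $k$, and $0<t<1$,
\[
\|\pi_kg\|_{L^2(\mathcal O)}\le e^{Ck}\|\pi_kg\|_{L^2(\mathcal O')},\qquad\|(1-\pi_k)S(t)\|\le Ce^{-ct^3k^2}.
\]
Then $\|S(T)g\|_{L^2(\mathcal O)}\le C_T\|S(\cdot)g\|_{L^2((0,T)\times\mathcal O')}$ for every $T>0$.

Apply this to the adjoint semigroup, with $\mathcal O'=\omega\times\R$ and $\pi_k$ the projection onto spatial frequencies of modulus at most $k$. The first hypothesis is the classical Remez inequality for trigonometric polynomials. For constant $\sigma$, the Fourier transform in $v$ gives $\|e^{-tG_k}\|=e^{-\sigma k^2t^3/12}$, which yields the second. Hence (\ref{obs}) holds for every $T>0$.
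\end{proof}

\end{document}
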